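\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tes}{\mathrm{Tes}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Negative Coefficients in Tesler and Generalized\\ $q,t$-Catalan Polynomials of Ferrers Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
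We determine the lowest homogeneous component of two polynomials in $q,t$ indexed by a Ferrers diagram: Haglund's weighted sum over Tesler matrices, and the generalized $q,t$-Catalan number. In both cases it is the same product of Schur functions. Its coefficients can add up to more than those of the whole polynomial. This disproves the positivity conjectures of Haglund and of Negu\c{t}. A limiting form of the argument disproves the positivity conjecture of Liu, M\'esz\'aros and Morales for threshold graphs. The computation resembles the method by which Chen, Poznanovi\'c, Yan and Yang carried the major index from rectangles to moon polyominoes.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on the vertices $0,1,\dots,n$, and let $\mathbf a=(a_1,\dots,a_n)$ be a sequence of positive integers. A \emph{flow} with netflow $\mathbf a$ puts a nonnegative integer $f_{ij}$ on each edge $\{i,j\}$, $i>j$, so that
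\[
\sum_{j<i}f_{ij}-\sum_{k>i}f_{ki}=a_i\qquad(1\le i\le n).
\]
Flows on the complete graph are the \emph{Tesler matrices} with hook sums $a_n,\dots,a_1$. Write $M=(1-q)(1-t)$ and $[b]=(q^b-t^b)/(q-t)$, and set
\begin{equation}\label{tes}
\Tes_G(\mathbf a)=\sum_f(-M)^{\mathrm{pos}(f)-n}\prod_{f_{ij}>0}[f_{ij}],
\end{equation}
where $\mathrm{pos}(f)\ge n$ counts the positive $f_{ij}$. We omit the subscript when $G$ is complete. A polynomial is called \emph{positive} if it has no negative coefficient.

Haglund~\cite{Hag} proved that $\Tes(1,\dots,1)$ is the Hilbert series of the diagonal coinvariants. It is therefore positive, although the summands of~\eqref{tes} are not. In the same paper he conjectured the following.
\begin{itemize}
\item[(H)] $\Tes(\mathbf a)$ is positive whenever $a_1\ge\dots\ge a_n$.
\end{itemize}
Liu, M\'esz\'aros and Morales~\cite{LMM} varied the graph instead of the netflow. A \emph{threshold graph} is a graph built by repeatedly adding an isolated or a dominating vertex. They evaluated~\eqref{tes} for such graphs at $t=0$, $t=1$ and $t=1/q$, and made the next conjecture on the basis of computer tests.
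\begin{itemize}
\item[(L)] $\Tes_G(1,\dots,1)$ is positive for every connected threshold graph $G$ whose vertices are labeled by weakly decreasing degree.
\end{itemize}

A parallel family starts from the $q,t$-Catalan numbers, whose positivity was proved by Garsia and Haglund~\cite{GH}. Their tableau formula~\cite{GN} extends to polynomials $N_n(\lambda)$ indexed by sequences $\lambda=(\lambda_1,\dots,\lambda_n)$ of nonnegative integers. These are the \emph{generalized $q,t$-Catalan numbers} of Gorsky, Hawkes, Schilling and Rainbolt~\cite{GHSR}, who record a conjecture of Negu\c{t}.
\begin{itemize}
\item[(N)] $N_n(\lambda)$ is positive whenever $\lambda_1\ge\dots\ge\lambda_n$.
\end{itemize}
They proved (N) for $n\le3$. Blasiak, Haiman, Morse, Pun and Seelinger~\cite{BHMPS} proved positivity for the sequences that come from a straight line. They also proposed a Schur positivity conjecture for convex curves, which contains (N).

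The purpose of this paper is to show that (H), (N) and (L) are all false. We know of no earlier counterexample to any of them.

Both (H) and (N) ask for a passage from rectangles to Ferrers diagrams. Chen, Poznanovi\'c, Yan and Yang~\cite{CPYY} made such a passage for the major index in two steps. They defined the statistic on a general shape by inclusion--exclusion over its maximal rectangles. They then inserted the columns one at a time, and showed that each contributes a factor that does not depend on how the earlier ones were filled. Our computation has two similar steps, applied to a degree statistic on tableaux. The result is a product formula for the terms of lowest degree, and there turn out to be too many such terms.

Section~\ref{S:def} defines the polynomials and the statistic. Section~\ref{S:special} treats special cases and bounds the values at $q=t=1$. In Section~\ref{S:low} we prove the product formula, Theorem~\ref{main}, and deduce explicit counterexamples to (H) and (N). In Section~\ref{S:threshold} we express the polynomial of a threshold graph through 01-fillings of a Ferrers diagram, and disprove (L).

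\section{Definition of the polynomials and of the level statistic}\label{S:def}

A \emph{cell} is a monomial $q^it^j$ with $i,j\ge0$. Its \emph{level} is its degree $i+j$. The $d+1$ cells of level $d$ form the set $L_d$. A \emph{partition} is a finite nonempty set $\mu$ of cells that is closed under taking divisors. We write $\Add(\mu)$ and $\Rem(\mu)$ for its sets of addable and removable cells. Then $|\Add(\mu)|=|\Rem(\mu)|+1$, and summing the cells of $\mu$ row by row gives
\begin{equation}\label{corners}
\sum_{\alpha\in\Add(\mu)}\alpha-qt\sum_{\rho\in\Rem(\mu)}\rho=1-M\sum_{c\in\mu}c .
\end{equation}
If $\rho$ is removable then $q\rho\notin\mu$, so $qt\rho$ is not addable. Hence for $\chi\in\Add(\mu)$ no factor vanishes in
\begin{equation}\label{v}
v(\mu,\chi)=\frac{\prod_{\rho\in\Rem(\mu)}(1-qt\rho/\chi)}{\prod_{\alpha\in\Add(\mu),\,\alpha\ne\chi}(1-\alpha/\chi)} .
\end{equation}

A \emph{tableau} is a sequence $S=(z_0,z_1,\dots,z_n)$ of distinct cells whose initial segments are partitions. In particular $z_0=1$. We put $v_i(S)=v(\{z_0,\dots,z_{i-1}\},z_i)$ and $z^\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n}$.

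\begin{definition}\label{defpoly}
For nonnegative integers $\lambda_1,\dots,\lambda_n$, let
\[
T_n(\lambda)=\sum_S z^\lambda\prod_{i=1}^n\frac{(1-z_i)\,v_i(S)}{M},\qquad
N_n(\lambda)=\sum_S z^\lambda\prod_{i=1}^n\frac{v_i(S)}{1-qtz_{i-1}/z_i},
\]
where $S$ runs over the tableaux with $n+1$ cells.
\end{definition}

To compare with the literature, set
\[
\omega(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1-M\sum_{b\ge1}[b]\,x^b .
\]
Equation~\eqref{corners} says that
\begin{equation}\label{omega}
\prod_{c\in\mu}\omega(cx)=(1-x)\,\frac{\prod_{\rho\in\Rem(\mu)}(1-qt\rho x)}{\prod_{\alpha\in\Add(\mu)}(1-\alpha x)} .
\end{equation}
So the weight of $S$ in $N_n(\lambda)$ equals
\[
z^\lambda\prod_{i=1}^n\frac1{(1-1/z_i)(1-qtz_{i-1}/z_i)}\prod_{0\le j<i\le n}\omega(z_j/z_i)
\]
with the vanishing factors struck out. This is the definition in~\cite{GHSR}, where $N_n(\lambda)$ is written $F(\lambda_1,\dots,\lambda_n)$.

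There is a second description, without denominators. The passage between the two is known \cite{Hag,GN,GHSR}, and we include its short proof. Let $y_0=1$, let $y_1,\dots,y_n$ be variables, and put
\[
K^T_i(x)=-\frac1M\prod_{j=0}^{i-1}\omega(y_jx),\qquad
K^N_i(x)=\frac{\prod_{j=0}^{i-1}\omega(y_jx)}{(1-x)(1-qty_{i-1}x)} .
\]
Let $\pi^T_i$ be the map that is linear over $\mathbb Z[q,t,y_1,\dots,y_{i-1}]$ and sends $y_i^a$, for $a\ge1$, to the coefficient of $x^a$ in $K^T_i(x)$. Define $\pi^N_i$ in the same way from $K^N_i(x)$, for $a\ge0$. All these coefficients are polynomials.

\begin{proposition}\label{elim}
We have
\begin{align*}
T_n(\lambda)&=\pi^T_1\cdots\pi^T_n\bigl(y_1^{\lambda_1+1}\cdots y_n^{\lambda_n+1}\bigr)=\Tes(\lambda_1+1,\dots,\lambda_n+1),\\
N_n(\lambda)&=\pi^N_1\cdots\pi^N_n\bigl(y_1^{\lambda_1}\cdots y_n^{\lambda_n}\bigr).
\end{align*}
In particular both belong to $\mathbb Z[q,t]$.
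\end{proposition}

\begin{proof}
The map $\pi^T_i$ sends $a$ units out of vertex $i$ in all possible ways, with the weights in~\eqref{tes}. The exponent of $y_j$ records what vertex $j$ receives. This proves the equality with $\Tes$.

Now take a tableau $(z_0,\dots,z_{i-1})$ of shape $\mu$, and put $y_j=z_j$ for $j<i$. Note that $z_{i-1}$ is removable. By~\eqref{omega}, the functions $K^T_i$ and $K^N_i$ become rational in $x$, of degrees $0$ and $-2$. Their poles are simple and lie at $x=1/\chi$ for $\chi\in\Add(\mu)$. Partial fractions give
\[
\pi^T_i(y_i^a)=\sum_\chi\chi^{a-1}\,\frac{(1-\chi)\,v(\mu,\chi)}M\quad(a\ge1),\qquad
\pi^N_i(y_i^a)=\sum_\chi\chi^a\,\frac{v(\mu,\chi)}{1-qtz_{i-1}/\chi}\quad(a\ge0).
\]
Applying these for $i=1,\dots,n$ produces the sums in Definition~\ref{defpoly}.
\end{proof}

A weakly decreasing sequence $\lambda$ will be identified with the Ferrers diagram whose rows have lengths $\lambda_1,\dots,\lambda_n$. As in~\cite{CPYY}, we define a statistic first on rectangles and then on all diagrams.

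\begin{definition}\label{deflev}
Let $S$ be a tableau. For a rectangle $R$ with $h$ rows and $w$ columns, put $\lev_S(R)=w(\deg z_1+\dots+\deg z_h)$. If $R_1,\dots,R_r$ are the maximal rectangles of $\lambda$ in order of increasing height, put
\[
\lev_S(\lambda)=\sum_{k=1}^r\lev_S(R_k)-\sum_{k=1}^{r-1}\lev_S(R_k\cap R_{k+1}).
\]
\end{definition}

Let $\ell_1,\ell_2,\dots$ be the sequence $1,1,2,2,2,3,3,3,3,\dots$, which lists the levels of the cells other than $1$ in increasing order. We call $S$ \emph{leveled} if $\deg z_i=\ell_i$ for $1\le i\le n$. Such a tableau completes each level, in an arbitrary order, before it starts the next. Set $\kappa(\lambda)=\sum_i\lambda_i\ell_i$.

\begin{proposition}\label{lev}
We have $\deg z^\lambda=\lev_S(\lambda)\ge\kappa(\lambda)$, with equality if $S$ is leveled. If $\lambda_1>\dots>\lambda_n>0$, equality holds only if $S$ is leveled.
\end{proposition}

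\begin{proof}
Let $R_k$ have $h_k$ rows and $w_k$ columns, and put $w_{r+1}=0$. Then $R_k\cap R_{k+1}$ has $h_k$ rows and $w_{k+1}$ columns, so
\[
\lev_S(\lambda)=\sum_{k=1}^r(w_k-w_{k+1})(\deg z_1+\dots+\deg z_{h_k})=\sum_{i=1}^n\lambda_i\deg z_i .
\]
The coefficients $w_k-w_{k+1}$ are positive. Since the cells are distinct, $\deg z_1+\dots+\deg z_h\ge\ell_1+\dots+\ell_h$ for every $h$. This gives the inequality. If the parts of $\lambda$ are distinct and positive, then every height $1,\dots,n$ occurs, and equality forces $\deg z_i=\ell_i$ for all $i$.
\end{proof}

\section{The polynomials in special cases}\label{S:special}

\subsection{When $\lambda$ is a rectangle}

For $\lambda=(m^n)$, the polynomial $N_n(\lambda)$ is the higher $q,t$-Catalan number $\langle\nabla^me_{n+1},e_{n+1}\rangle$, which is known to be positive; see~\cite{GN,BHMPS}. For instance,
\begin{equation}\label{ex1}
N_3(1,1,1)=[7]+qt[4]+qt[3].
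\end{equation}
A rectangle with one row gives an equally simple example for $T_2$. The single unit leaving vertex $2$ goes to vertex $0$ or to vertex $1$, so
\begin{equation}\label{ex2}
T_2(a,0)=[a+1]+[a+2].
\end{equation}

\subsection{When $q=t=1$}

The exact values at $q=t=1$ are known \cite{AGHRS,GHSR}. Crude bounds will be enough here.

\begin{proposition}\label{bound}
Let $a_i=\lambda_i+1$. Then
\[
N_n(\lambda)\big|_{q=t=1}\le\prod_{i=1}^n(1+\lambda_i+\dots+\lambda_n),\qquad
T_n(\lambda)\big|_{q=t=1}\le n!\prod_{i=1}^n(a_i+\dots+a_n).
\]
\end{proposition}

\begin{proof}
At $q=t=1$ we have
\[
\pi^N_i(y_i^a)=1+y_{i-1}+\dots+y_{i-1}^a,\qquad \pi^T_i(y_i^a)=a\,(y_0^a+\dots+y_{i-1}^a).
\]
Their coefficients are nonnegative and add up to $a+1$ and $ia$, respectively. When $\pi_i$ is applied in Proposition~\ref{elim}, the exponent $a$ of $y_i$ is at most $\lambda_i+\dots+\lambda_n$ in the first case, and at most $a_i+\dots+a_n$ in the second.
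\end{proof}

\section{The lowest homogeneous component}\label{S:low}

For a nonzero polynomial $P$ in $q,t$, let $\low(P)$ be its homogeneous component of least degree, and let $\ord P$ be that degree. Cut $\lambda$ into consecutive blocks of lengths $2,3,4,\dots$:
\[
\lambda^{(1)}=(\lambda_1,\lambda_2),\quad\lambda^{(2)}=(\lambda_3,\lambda_4,\lambda_5),\quad\lambda^{(3)}=(\lambda_6,\dots,\lambda_9),\quad\dots
\]
The last block is padded with zeros. As usual, $s_\nu$ denotes a Schur function.

\begin{theorem}\label{main}
For every Ferrers diagram $\lambda$ with at most $n$ rows,
\begin{equation}\label{maineq}
\low\bigl(T_n(\lambda)\bigr)=\low\bigl(N_n(\lambda)\bigr)=\prod_{d\ge1}s_{\lambda^{(d)}}(q^d,q^{d-1}t,\dots,t^d).
\end{equation}
\end{theorem}

We draw the consequences first. The proof closes the section.

\begin{example}
For $\lambda=(1,1,1)$ the product is $s_{11}(q,t)\,s_1(q^2,qt,t^2)=qt[3]$, in agreement with~\eqref{ex1}. For $\lambda=(a,0)$ it is $[a+1]$, in agreement with~\eqref{ex2}. If every block has the form $\lambda^{(d)}=(m_d+b_d,m_d,\dots,m_d)$, then~\eqref{maineq} is a monomial times $\prod_d\genfrac[]{0pt}{}{b_d+d}{d}_{q/t}$. This is a product of Gaussian coefficients like the one in \cite[Theorem~4.1]{CPYY}.
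\end{example}

A positive polynomial $P$ must satisfy
\begin{equation}\label{test}
\low(P)\big|_{q=t=1}\le P\big|_{q=t=1}.
\end{equation}
For the product~\eqref{maineq}, the left side is given by the dimension formula \cite[Chapter~I]{Mac}
\[
s_\nu(1^m)=\prod_{1\le i<j\le m}\frac{\nu_i-\nu_j+j-i}{j-i}.
\]

\begin{corollary}\label{counter}
Let $n\ge6$ and $\lambda=(5g,3g,3g,2g,g,g,0,\dots,0)$. For all large $g$, both $T_n(\lambda)$ and $N_n(\lambda)$ have a negative coefficient. In particular:
\begin{itemize}
\item[(a)] $N_6(5g,3g,3g,2g,g,g)$ has a negative coefficient for $g\ge25200$;
\item[(b)] $\Tes(5g+1,3g+1,3g+1,2g+1,g+1,g+1,1)$ has a negative coefficient for $g\ge1.3\cdot10^8$.
\end{itemize}
Hence {\rm(N)} is false, and {\rm(H)} is false even when $a_n=1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the left side of~\eqref{test} is
\[
D(g)=s_{(5g,3g)}(1^2)\,s_{(3g,2g,g)}(1^3)\,s_{(g)}(1^4)=(2g+1)(g+1)^3\binom{g+3}3 .
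\]
This has degree $7$ in $g$. Both bounds in Proposition~\ref{bound} have degree $6$ in $g$, so~\eqref{test} fails for large $g$.

In case (a) the bound is
\[
(15g+1)(10g+1)(7g+1)(4g+1)(2g+1)(g+1)\le8400\,(g+1)^6,
\]
while $D(g)\ge(2g+1)(g+1)^6/6$. So it suffices that $2g+1>6\cdot8400$. In case (b) the bound is
\[
7!\,(15g+7)(10g+6)(7g+5)(4g+4)(2g+3)(g+2)\le7!\cdot8400\,(g+1)^4(g+2)(g+3).
\]
This is smaller than $D(g)$ once $2g+1>6\cdot7!\cdot8400=254016000$.
\end{proof}

The failure is not confined to diagrams with very long rows.

\begin{corollary}
For all large $n$, both $\Tes(n,\dots,2,1)$ and $N_n(n-1,\dots,1,0)$ have a negative coefficient.
\end{corollary}

\begin{proof}
Let $\lambda=(n-1,\dots,1,0)$, and let $k$ be the number of blocks that need no padding. Then $k\sim\sqrt{2n}$. For $d\le k$ the block $\lambda^{(d)}$ consists of consecutive integers, so $s_{\lambda^{(d)}}(1^{d+1})=2^{\binom{d+1}2}$. Hence the left side of~\eqref{test} is at least $2^{\binom{k+2}3}$, and this exponent has order $n^{3/2}$. By Proposition~\ref{bound}, the right side is at most $n^{3n}$.
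\end{proof}

Theorem~\ref{main} rests on a lemma about inserting one cell. Extend $\ord$ and $\low$ to rational functions by $\ord(P/Q)=\ord P-\ord Q$ and $\low(P/Q)=\low(P)/\low(Q)$. For a Laurent monomial $m\ne1$ we have $\ord(1-m)=\min(0,\deg m)$, and $\low(1-m)=1$ if $\deg m>0$.

\begin{lemma}\label{insert}
Let $\chi\in\Add(\mu)$ have level $d$.
\begin{itemize}
\item[(a)] The order of $v(\mu,\chi)$ is the number of cells of $L_{d-1}$ that are missing from $\mu$.
\item[(b)] Suppose that $L_{d-1}\subseteq\mu$. Then the factors $1-m$ in~\eqref{v} with $\deg m\le0$ are exactly the denominators $1-\alpha/\chi$ with $\alpha\in L_d\setminus(\mu\cup\{\chi\})$. Consequently
\[
\low\bigl(v(\mu,\chi)\bigr)=\prod_{\alpha\in L_d\setminus(\mu\cup\{\chi\})}\frac1{1-\alpha/\chi}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be the linear functional with $\varphi(m)=\max(0,d-\deg m)$ on monomials. By~\eqref{v} and~\eqref{corners},
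\[
\ord v(\mu,\chi)=\sum_{\alpha\in\Add(\mu)}\varphi(\alpha)-\sum_{\rho\in\Rem(\mu)}\varphi(qt\rho)=d-\sum_{c\in\mu}\varphi(Mc).
\]
The number $\varphi(Mc)=\varphi(c)-2\varphi(qc)+\varphi(qtc)$ is a second difference. It equals $1$ if $\deg c=d-1$, and $0$ otherwise. Since $|L_{d-1}|=d$, this proves (a).

In (b), the partition $\mu$ contains every cell of level less than $d$. So each removable cell $\rho$ has level at least $d-1$, and $\deg(qt\rho/\chi)>0$. Each addable cell has level at least $d$, and those of level exactly $d$ are the cells of $L_d\setminus\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We examine the terms in Definition~\ref{defpoly}. The factors $(1-z_i)/M$ have lowest component $1$. The factors $1/(1-qtz_{i-1}/z_i)$ have order at least $0$. If $S$ is leveled they also have lowest component $1$, because then $\deg z_i\le\deg z_{i-1}+1$.

Suppose that $S$ is not leveled. Then at some step a cell is added while the level below it is incomplete. By Lemma~\ref{insert}(a), all the $v_i(S)$ have order at least $0$, and one has positive order. By Proposition~\ref{lev}, the term of $S$ has order greater than $\kappa(\lambda)$.

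Suppose that $S$ is leveled. Then its term has order exactly $\kappa(\lambda)$. By Lemma~\ref{insert}(b), its lowest component is a product of one factor for each level. The factor of level $d$ depends only on the cells $\chi_1,\dots,\chi_r$ of that level, listed in their order of insertion. It does not depend on how the earlier levels were ordered. The sum over leveled tableaux therefore factors. With $\nu=\lambda^{(d)}$, level $d$ contributes
\begin{equation}\label{weyl}
\sum_{(\chi_1,\dots,\chi_r)}\ \prod_{j=1}^r\Biggl(\chi_j^{\nu_j}\prod_{\alpha\in L_d\setminus\{\chi_1,\dots,\chi_j\}}\frac1{1-\alpha/\chi_j}\Biggr),
\end{equation}
summed over all sequences of $r$ distinct cells of $L_d$.

For $r=d+1$, the sum~\eqref{weyl} is the bialternant formula for $s_\nu(L_d)$. For the last level we may have $r<d+1$. In that case, extend each sequence in all ways to an ordering of $L_d$, with exponents $\nu_j=0$ for $j>r$. The extra factors add up to $s_\emptyset=1$ in the unused cells, so~\eqref{weyl} is again $s_\nu(L_d)$. The product of these Schur functions is nonzero, so it is the lowest component of the whole sum.
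\end{proof}

\begin{remark}
Replace a strictly decreasing positive $\lambda$ by $g\lambda$. At $q=t=1$, the product~\eqref{maineq} then has degree $1,1,3,4,4,7$ in $g$ for $n=1,\dots,6$. The whole polynomial has degree at most $n$. So $n=6$ is the first case in which~\eqref{test} fails for reasons of growth. These degrees are the dimensions of products of flag varieties that lie inside the punctual flag Hilbert scheme. Gorsky, Negu\c{t} and Rasmussen~\cite{GNR} observed that flag Hilbert schemes can have more than the expected dimension. This explains the phenomenon, but our proofs do not use it.
\end{remark}

\section{The case of threshold graphs}\label{S:threshold}

The test~\eqref{test} cannot be applied directly to (L), because the polynomials there have constant term $1$. We pass instead to a limit in which the leveled tableaux dominate again, and replace~\eqref{test} by the Cauchy--Schwarz inequality.

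\subsection{Threshold graphs and 01-fillings}

Let $\F$ be a Ferrers diagram with row lengths $n+1\ge r_1\ge\dots\ge r_p\ge1$, and label its columns $0,1,\dots,n$. Form a graph $G(\F)$ from the complete graph on $0,\dots,n$ by adding, for $1\le j\le p$, a vertex $n+j$ adjacent to $0,\dots,r_j-1$. The new vertices have nested neighborhoods in the clique, so $G(\F)$ is a connected threshold graph. Its vertices are labeled by weakly decreasing degree.

\begin{lemma}\label{fill}
With $S$ running over the tableaux with $n+1$ cells,
\[
\Tes_{G(\F)}(1,\dots,1)=\sum_S\ \prod_{i=1}^n\frac{(1-z_i)\,v_i(S)}M\ \prod_{j=1}^p(z_0+z_1+\dots+z_{r_j-1}).
\]
\end{lemma}

\begin{proof}
The vertex $n+j$ receives nothing, and it sends one unit to one of its neighbors. This contributes the factor $1$ to~\eqref{tes}. The choices for all $j$ form a 01-filling of $\F$ with exactly one $1$ in each row. If the column sums are $s_0,\dots,s_n$, then the rest of the flow lives on the clique and has netflow $(s_1+1,\dots,s_n+1)$. Hence the left side is the sum of $T_n(s_1,\dots,s_n)$ over all such fillings. Now use Definition~\ref{defpoly}. The sum of $z_0^{s_0}\cdots z_n^{s_n}$ over the fillings is the last product in the statement.
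\end{proof}

\subsection{A counterexample to (L)}

Take $n=6$. Let $\F_g$ have $(r+1)g$ rows of length $r+1$ for each $r=1,\dots,6$. The graph $G(\F_g)$ has $27g+7$ vertices.

\begin{theorem}\label{threshold}
For all large $g$, the polynomial $E_g(q,t)=\Tes_{G(\F_g)}(1,\dots,1)$ has a negative coefficient. Hence {\rm(L)} is false.
\end{theorem}

\begin{proof}
Fix a number $c>0$, to be chosen below, and put
\[
V_g(u)=g^{-6}\prod_{r=1}^6(r+1)^{-(r+1)g}\cdot E_g\bigl(e^{-u/g},e^{-(u+c)/g}\bigr).
\]
If $E_g$ is positive, then $V_g(u)$ is a nonnegative combination of the functions $e^{-ku/g}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cs}
V_g(2u)^2\le V_g(u)\,V_g(3u)\qquad\text{for all }u.
\end{equation}
We show that~\eqref{cs} fails for a suitable $u$ and all large $g$.

\emph{The limit as $g\to\infty$.} For a Laurent monomial $m=q^it^j$, write $\overline m=(i+j)u+jc$. Under our substitution $m$ becomes $e^{-\overline m/g}$, so $g(1-m)\to\overline m$. Only finitely many monomials $m\ne1$ occur in the factors $1-m$ below, and for large $u$ they all satisfy $\overline m\ne0$.

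Let $\mu=\{z_0,\dots,z_{i-1}\}$. The weight $(1-z_i)v_i(S)/M$ has $|\Rem(\mu)|+1$ factors $1-m$ in its numerator and $|\Rem(\mu)|+2$ in its denominator. After division by $g$ it therefore tends to
\[
W_i(S)=\frac{\overline{z_i}\ \prod_{\rho\in\Rem(\mu)}\overline{qt\rho/z_i}}{\overline q\ \overline t\ \prod_{\alpha\in\Add(\mu),\,\alpha\ne z_i}\overline{\alpha/z_i}} .
\]
We also have
\[
\Bigl(\frac{z_0+\dots+z_r}{r+1}\Bigr)^{(r+1)g}\longrightarrow e^{-(\overline{z_1}+\dots+\overline{z_r})} .
\]
Let $\delta=(6,5,4,3,2,1)$, and let $\beta(S)$ be the exponent of $t$ in $z^\delta$. By Lemma~\ref{fill}, for each large $u$,
\begin{equation}\label{V}
V(u):=\lim_{g\to\infty}V_g(u)=\sum_S e^{-u\,\lev_S(\delta)-c\,\beta(S)}\prod_{i=1}^6W_i(S).
\end{equation}

\emph{The behavior as $u\to\infty$.} Each $W_i(S)$ is a rational function of $u$. Put $\kappa=\kappa(\delta)$. By Proposition~\ref{lev}, a tableau that is not leveled has $\lev_S(\delta)>\kappa$, so its term in~\eqref{V} is $o(e^{-\kappa u})$.

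Let $S$ be leveled. The product $\prod_iW_i(S)$ has six more linear factors in its denominator than in its numerator. A factor $\overline m$ is free of $u$ exactly when $\deg m=0$, and it is then a nonzero multiple of $c$. By Lemma~\ref{insert}(b), all such factors lie in the denominator, and their number is
\[
(1+0)+(2+1+0)+3=7 .
\]
Among the factors that involve $u$, the numerator therefore has one more than the denominator. Hence $\prod_iW_i(S)\sim\gamma_S\,c^{-7}u$, where $\gamma_S$ is a nonzero rational number independent of $c$. It follows that
\[
V(u)=\bigl(C+o(1)\bigr)\,u\,e^{-\kappa u},\qquad C=c^{-7}\sum_{S\text{ leveled}}\gamma_S\,e^{-c\,\beta(S)} .
\]

The parts of $\delta$ are distinct and positive. So exactly one leveled tableau minimizes $\beta(S)$, namely the one that fills each level by increasing powers of $t$. For large $c$ its term outweighs the others, and we fix such a $c$. Then $C\ne0$, and
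\[
V(2u)^2-V(u)V(3u)=\bigl(4C^2-3C^2+o(1)\bigr)\,u^2e^{-4\kappa u}.
\]
Fix a large $u$ for which this is positive. By~\eqref{V}, inequality~\eqref{cs} fails at this $u$ for all large $g$.
\end{proof}

\begin{remark}
We have made no attempt to find the smallest counterexamples. The proofs do not locate the negative coefficients, and Theorem~\ref{threshold} gives no explicit value of $g$. Our argument also leaves (H) and (N) undecided for $n=4$ and $n=5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHRS} D.~Armstrong, A.~Garsia, J.~Haglund, B.~Rhoades and B.~Sagan, Combinatorics of Tesler matrices in the theory of parking functions and diagonal harmonics, \emph{J. Comb.} 3 (2012), 451--494.

\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, A shuffle theorem for paths under any line, \emph{Forum Math. Pi} 11 (2023), e5.

\bibitem{CPYY} W.~Y.~C.~Chen, S.~Poznanovi\'c, C.~H.~Yan and A.~L.~B.~Yang, Major index for 01-fillings of moon polyominoes, arXiv:0902.3637.

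\bibitem{GH} A.~M.~Garsia and J.~Haglund, A proof of the $q,t$-Catalan positivity conjecture, \emph{Discrete Math.} 256 (2002), 677--717.

\bibitem{GHSR} E.~Gorsky, G.~Hawkes, A.~Schilling and J.~Rainbolt, Generalized $q,t$-Catalan numbers, \emph{Algebr. Comb.} 3 (2020), 855--886.

\bibitem{GN} E.~Gorsky and A.~Negu\c{t}, Refined knot invariants and Hilbert schemes, \emph{J. Math. Pures Appl.} 104 (2015), 403--435.

\bibitem{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology, \emph{Adv. Math.} 378 (2021), 107542.

\bibitem{Hag} J.~Haglund, A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants, \emph{Adv. Math.} 227 (2011), 2092--2106.

\bibitem{LMM} R.~I.~Liu, K.~M\'esz\'aros and A.~H.~Morales, Flow polytopes and the space of diagonal harmonics, \emph{Canad. J. Math.} 71 (2019), 1495--1521.

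\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
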